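\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\vre}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}
\title{Visibility in Peres's forest}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Peres's dense forest is a union of three planar lattices built from the
golden ratio. Its visibility function was known to be $O(\vre^{-3})$,
and it was open whether this bound is optimal. We show that it is not.
More generally, when the golden ratio is replaced by a real quadratic
irrational $\alpha$, the bound is optimal if and only if
$(\alpha-\bar\alpha)^2-16$ is the square of a rational number. For
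almost every real $\alpha$ the visibility is $\vre^{-2+o(1)}$, and no
$\alpha$ gives a smaller exponent. The proofs pass to the dual
lattices, where a long line of sight produces a large solution of a
quartic Thue equation with small coefficients.
\end{abstract}

\maketitle

\section{Introduction, statement of the results}

An old question of Danzer asks whether a planar set of finite density
can meet every convex set of area one. Finite unions of lattices are the
first candidates, and Bambah and Woods \cite{BW} proved that they always
fail. They may nevertheless come close to every long segment, and one
would like to know how close. This turns out to be an arithmetic
question, even for the simplest example.

For $\mathcal F\subset\R^2$ and $\vre>0$, the {\em visibility}
$V(\vre)$ is the supremum of the lengths of the segments lying at
distance at least $\vre$ from $\mathcal F$. A set of finite density is a
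{\em dense forest} if $V(\vre)<\infty$ for every $\vre$. Given an
irrational number $\alpha$, consider the lattices
\[
\Lambda_1=\Z^2,\qquad
\Lambda_2=\begin{bmatrix}1&0\\ \alpha&1\end{bmatrix}\Z^2,\qquad
\Lambda_3=\begin{bmatrix}1&\alpha\\ 0&1\end{bmatrix}\Z^2,
\]
and let $V_\alpha$ be the visibility of
$\Lambda_1\cup\Lambda_2\cup\Lambda_3$. For the golden ratio
$\alpha=\varphi$ this is the forest of Peres, described in \cite{Bi}
with the bound $V_\varphi(\vre)=O(\vre^{-4})$. Adiceam, Solomon and
Weiss \cite{ASW} improved this to
\begin{equation}\label{eq: known}
V_\varphi(\vre)=O(\vre^{-3}),
\end{equation}
and asked for the optimal bound. Forests with much smaller visibility
have since been constructed, see \cite{Ts,Ka} and the survey \cite{Ad},
but to our knowledge \eqref{eq: known} has been neither improved nor
shown to be sharp.

Our first result decides whether \eqref{eq: known} is sharp, for every
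quadratic parameter. We write $\bar\alpha$ for the Galois conjugate of
$\alpha$.

\begin{thm}\label{thm: quadratic}
Let $\alpha$ be a real quadratic irrational and let
$D=(\alpha-\bar\alpha)^2$. The following hold for all sufficiently small
$\vre>0$.
\begin{enumerate}
\item If $D-16$ is the square of a rational number, then
$V_\alpha(\vre)\asymp\vre^{-3}$.
\item Otherwise,
\[
\vre^{-2}\ll V_\alpha(\vre)\ll
\frac{\vre^{-3}}{(\log (1/\vre))^{1/19}}.
\]
\end{enumerate}
\end{thm}

For the golden ratio $D=5$, and we obtain:

\begin{cor}\label{cor: Peres}
The bound \eqref{eq: known} is not optimal. The visibility of Peres's
forest is $O\big(\vre^{-3}(\log(1/\vre))^{-1/19}\big)$.
\end{cor}

\begin{remark}\label{rem: first}
\begin{enumerate}
\item The answer is not determined by the field $\Q(\alpha)$. For
$\alpha=2\varphi$ we have $D=20$, so
$V_{2\varphi}(\vre)\asymp\vre^{-3}$.
\item The proof of \eqref{eq: known} uses only two of the lattices for
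any given segment, namely $\Lambda_1$ and $\Lambda_2$ when the slope is
bounded. Such an argument cannot give more. For every quadratic
$\alpha$ and all small $\vre$ there are segments of bounded slope and of
length $\gg\vre^{-3}$ at distance at least $\vre$ from
$\Lambda_1\cup\Lambda_2$; see the end of \S\ref{sec: proof quadratic}.
\item We do not determine the exact order of $V_\varphi$, so the question
of \cite{ASW} remains open in its strongest form. The saving is
logarithmic because the known bounds for the solutions of Thue equations
are exponential in the height of the form. With a polynomial bound our
proof would save a power of $\vre$.
\end{enumerate}
\end{remark}

For a typical parameter we can find the exponent, and it is the one in
the lower bound of Theorem \ref{thm: quadratic}(2).

\begin{thm}\label{thm: generic}
For every irrational $\alpha$ we have
$\limsup_{\vre\to0}\vre^2V_\alpha(\vre)>0$. For Lebesgue almost every
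$\alpha$,
\[
\lim_{\vre\to0}\frac{\log V_\alpha(\vre)}{\log(1/\vre)}=2.
\]
\end{thm}

\begin{remark}
The metric results of \cite{ASW}, applied to two lattices at a time,
bound this exponent by $3$. Shirandami \cite{Sh} obtained almost sure
upper bounds for unions of independently rotated grids. In Theorem
\ref{thm: generic} the lattices depend on a single parameter, and a
count of fractions takes the place of independence.
\end{remark}

\subsection{Notation}
We write $f\ll g$ or $f=O(g)$ if $|f|\le cg$ for a constant $c$, and
$f\asymp g$ if $f\ll g\ll f$. Except in \S\S6--7, the constant depends
only on $\alpha$. For $u,v\in\R^2$ we denote by $|u|$ the Euclidean
norm, by $u\cdot v$ the inner product and by $u\wedge v$ the
determinant. The distance from $t\in\R$ to $\Z$ is $\|t\|$. The
{\em height} of a binary form is the largest absolute value of its
coefficients.

\section{From the plane to the dual lattices}

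Let $\Lambda_i^*$ be the set of $\xi$ with
$\xi\cdot\Lambda_i\subset\Z$. Then $\Lambda_i^*=g_i\Z^2$, where
\[
g_1=\mathrm{Id},\qquad
g_2=\begin{bmatrix}1&-\alpha\\0&1\end{bmatrix},\qquad
g_3=\begin{bmatrix}1&0\\-\alpha&1\end{bmatrix}.
\]
We will write vectors $\xi_i\in\Lambda_i^*$ as
\begin{equation}\label{eq: coordinates}
\xi_1=(a,b),\qquad \xi_2=(p-\alpha q,\,q),\qquad
\xi_3=(s,\,r-\alpha s),
\end{equation}
with $a,b,p,q,r,s\in\Z$. Their determinants are
\begin{equation}\label{eq: XYZ}
\begin{split}
X&=\xi_1\wedge\xi_2=aq-bp+\alpha bq,\\
Y&=\xi_1\wedge\xi_3=ar-bs-\alpha as,\\
Z&=\xi_2\wedge\xi_3=(p-\alpha q)(r-\alpha s)-qs.
\end{split}
\end{equation}
Say that three nonzero vectors $\xi_i\in\Lambda_i^*$ form a
{\em $(Q,L)$-triple} if there is a unit vector $e$ such that
\[
|\xi_i|\le Q,\qquad |\xi_i\cdot e|\le 1/L\qquad(i=1,2,3).
\]
This property is kept when $L$ decreases, and when each $\xi_i$ is
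replaced by a primitive vector of $\Lambda_i^*$ on the same line.
Computing the determinants in an orthonormal basis containing $e$, we
see that a $(Q,L)$-triple satisfies
\begin{equation}\label{eq: small dets}
|X|,\,|Y|,\,|Z|\le 2Q/L.
\end{equation}

For $Q\ge1$ let $\Psi(Q)=\Psi_\alpha(Q)$ be the supremum of those $L$
for which a $(Q,L)$-triple exists. The function $\Psi$ is nondecreasing,
and $\Psi\ge1$ because each $\Lambda_i^*$ contains a unit vector. The
next lemma is an instance of the classical transference principle. The
same passage to dual vectors underlies the bounds in \cite{ASW,Sh}.

\begin{lem}\label{lem: duality}
For $0<\vre\le1/16$,
\[
\frac18\,\Psi\Big(\frac1{16\vre}\Big)\le V_\alpha(\vre)
\le3\,\Psi\Big(\frac5\vre\Big).
\]
\end{lem}

\begin{proof}
Take a $(Q,L)$-triple with $Q=1/(16\vre)$. Each of the three sets
$\{x:\|\xi_i\cdot x\|<1/8\}$ has density $1/4$ in the plane, so some
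point $x$ lies in none of them. If $y$ is at distance less than $\vre$
from the segment $\{x+te:|t|\le L/16\}$, then
\[
|\xi_i\cdot(y-x)|<\tfrac1{16}+Q\vre=\tfrac18.
\]
Thus $\xi_i\cdot y\notin\Z$, and $y\notin\Lambda_i$. This proves the
lower bound.

Now take a segment of length $\ell\ge1$ and direction $e$, at distance
at least $\vre$ from $\Lambda_i$. Let $T$ be the linear map which
multiplies $e$ by $1/\ell$ and $e^\perp$ by $1/(2\vre)$. The lattice
$T\Lambda_i$ misses an open unit square. Let $v$ be a shortest nonzero
vector of $T\Lambda_i$, and let $h$ be the spacing of the lattice lines
parallel to $v$. Each of these lines contains a lattice point whose
component along $v$ is at most $|v|/2$ in absolute value, so
$h\ge\frac{\sqrt3}2|v|$. Every point of the plane is within $(h+|v|)/2$
of $T\Lambda_i$. Applying this to the center of the square gives
$h\ge1/3$.

A vector $\xi'$ of length $1/h$ perpendicular to $v$ lies in the dual of
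$T\Lambda_i$. Hence $\xi_i=T^{t}\xi'$ is a nonzero vector of
$\Lambda_i^*$, with
\[
|\xi_i\cdot e|\le\frac3\ell,\qquad
|\xi_i|\le\frac3\ell+\frac3{2\vre}\le\frac5\vre.
\]
If the segment is at distance at least $\vre$ from all three lattices,
we get $\Psi(5/\vre)\ge\ell/3$. This also holds when $\ell<1$, since
$\Psi\ge1$.
\end{proof}

\begin{lem}\label{lem: Dirichlet}
If $r/s$ is a convergent of $\alpha$, then $\Psi(2s)\ge s^2$.
\end{lem}

\begin{proof}
Take $\xi_1=\xi_2=(1,0)$, $\xi_3=(s,r-\alpha s)$, and $e$ perpendicular
to $\xi_3$. Since $|r-\alpha s|\le1/s$, we have $s\le|\xi_3|\le2s$ and
$|\xi_1\cdot e|=|r-\alpha s|/|\xi_3|\le s^{-2}$.
\end{proof}

\section{The determinant identity}\label{sec: identity}

\subsection{The setup}
In this section $\alpha$ is a real quadratic irrational. Let
$K=\Q(\alpha)$ and $\omega=\alpha-\bar\alpha$, so that
$\bar\omega=-\omega$ and $\omega^2=D$. Conjugation and the trace
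$\Tr\theta=\theta+\bar\theta$ are applied to vectors, matrices and forms
coefficient by coefficient. From \eqref{eq: coordinates} and
\eqref{eq: XYZ} we have
\begin{equation}\label{eq: conjugates}
\bar\xi_1=\xi_1,\qquad\bar\xi_2=\xi_2+\omega(q,0),\qquad
\bar\xi_3=\xi_3+\omega(0,s),
\end{equation}
\begin{equation}\label{eq: differences}
X-\bar X=\omega bq,\qquad Y-\bar Y=-\omega as.
\end{equation}
In particular $|\bar\xi_i|\ll|\xi_i|$. Fix a positive integer $m$ such
that $m\alpha$ is an algebraic integer. Then $m^2X$, $m^2Y$ and $m^2Z$
are algebraic integers, and taking norms gives
\begin{equation}\label{eq: Liouville}
\xi_i\wedge\xi_j\ne0\ \Longrightarrow\
1\ll|\xi_i\wedge\xi_j|\,|\bar\xi_i\wedge\bar\xi_j|
\ll|\xi_i\wedge\xi_j|\,|\xi_i|\,|\xi_j|.
\end{equation}

\subsection{Parallel vectors}

\begin{lem}\label{lem: parallel}
Three primitive vectors $\xi_i\in\Lambda_i^*$ are never all parallel. If
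two of them are parallel, then these two have length $O(1)$.
\end{lem}

\begin{proof}
If $X=0$ then $bq=0$ and $aq=bp$. As $\xi_1$ and $\xi_2$ are nonzero,
this forces $b=q=0$, so both vectors are $\pm(1,0)$. Likewise, if $Y=0$
then $\xi_1$ and $\xi_3$ are $\pm(0,1)$. In particular $X$ and $Y$
cannot both vanish.

Suppose $Z=0$, and let $(x,y)$ span the line containing $\xi_2$ and
$\xi_3$. By \eqref{eq: conjugates}, $\bar\xi_2$ and $\bar\xi_3$ are
nonzero multiples of $(x+\omega y,y)$ and $(x,y+\omega x)$. Since
$\bar Z=0$, we get $x^2+\omega xy+y^2=0$. This leaves at most two
lines, and on each of them a lattice has at most two primitive vectors.
\end{proof}

\subsection{The quadratic form}
Put
\[
A=XY\bar Z,\qquad B=X\bar YZ,\qquad C=\bar XYZ,
\]
and define a binary form over $K$ by
\begin{equation}\label{eq: G}
G(x,y)=(A-B)x^2-\omega A\,xy+(A-C)y^2.
\end{equation}
When the $\xi_i$ are long and nearly parallel, the coefficients of $G$
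are much smaller than those of $\bar G$. Nevertheless the two forms have
the same absolute value at $\xi_1$.

\begin{lem}\label{lem: identity}
We have $G(a,b)+\bar G(a,b)=0$.
\end{lem}

\begin{proof}
By \eqref{eq: XYZ}, $b(p-\alpha q)=aq-X$ and $a(r-\alpha s)=Y+bs$.
Therefore
\[
abZ=(aq-X)(Y+bs)-abqs=aqY-bsX-XY.
\]
Multiply by $\omega ab\bar Z$, and use \eqref{eq: differences} to
eliminate $q$ and $s$:
\[
\begin{split}
\omega a^2b^2Z\bar Z
&=a^2(X-\bar X)Y\bar Z+b^2(Y-\bar Y)X\bar Z-\omega ab\,XY\bar Z\\
&=(a^2-\omega ab+b^2)A-a^2\bar B-b^2\bar C.
\end{split}
\]
The left side has trace zero, and the right side has the same trace as
$G(a,b)$.
\end{proof}

The condition in Theorem \ref{thm: quadratic} comes from the
discriminant of $G$.

\begin{lem}\label{lem: discriminant}
If $XYZ\ne0$ and $G$ has discriminant zero, then $D-16$ is the square of
a rational number.
\end{lem}

\begin{proof}
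The numbers $A,B,C$ have the same nonzero norm, so $\beta=B/A$ and
$\gamma=C/A$ have norm $1$. The hypothesis reads
\[
D=4(1-\beta)(1-\gamma).
\]
Conjugating gives
$D=4(1-\beta^{-1})(1-\gamma^{-1})=D/(\beta\gamma)$. Hence
$\gamma=\bar\beta$ and $D=8-4\Tr\beta$. Write $\beta=u+v\omega$ with
$u,v\in\Q$. Then $u=1-D/8$, and the equation $u^2-Dv^2=1$ becomes
$D-16=(8v)^2$.
\end{proof}

\section{Effective bounds for Thue equations}

We will use the following consequence of Baker's method
\cite[Theorem 3]{BG}.

\begin{thm}[Bugeaud--Gy\H{o}ry]\label{thm: BG}
Let $F\in\Z[x,y]$ be a binary form of degree $n\ge3$, irreducible over
$\Q$, and let $H_1,H_2\ge3$. If $F$ has height at most $H_1$ and $a,b$
are integers with $0<|F(a,b)|\le H_2$, then
\[
\log\max(|a|,|b|)\le c_n\,H_1^{2n-2}(\log H_1)^{2n-1}\log H_2,
\]
where $c_n$ depends only on $n$.
\end{thm}

Forms with two coprime factors are handled by an elementary argument,
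the simplest case of Runge's method.

\begin{lem}\label{lem: Runge}
Let $F\in\Z[x,y]$ be a nonzero quartic form of height at most $W$, and
let $a,b$ be coprime integers with $|F(a,b)|\le W$. Suppose that
$F(a,b)=0$, or that $F$ has two non-proportional irreducible factors
over $\Q$. Then $\max(|a|,|b|)\ll W^4$.
\end{lem}

\begin{proof}
Let $M=\max(|a|,|b|)$. By Gelfond's inequality, every factor of $F$ in
$\Z[x,y]$ has height $O(W)$. If $F(a,b)=0$ then $bx-ay$ is such a
factor, by Gauss's lemma, and we are done.

Otherwise let $F_1,F_2\in\Z[x,y]$ be non-proportional primitive
irreducible factors, of degrees $d_1,d_2\ge1$. The integers $F_i(a,b)$
divide $F(a,b)\neq0$, so $|F_i(a,b)|\le W$. The resultant $R$ of $F_1$
and $F_2$ is a nonzero integer. There are forms $U_1,U_2$ of degrees
$d_2-1,d_1-1$ and height $O(W^3)$ with
\[
U_1F_1+U_2F_2=R\,x^{d_1+d_2-1},
\]
and there is a similar identity with $y$ on the right. Evaluating both
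at $(a,b)$ gives $M^{d_1+d_2-1}\ll W^4M^{d_1+d_2-2}$.
\end{proof}

\section{Proof of Theorem \ref{thm: quadratic}}
\label{sec: proof quadratic}

By Lemma \ref{lem: duality} it is enough to prove the corresponding
estimates for $\Psi(Q)$, with $Q$ large. We first note that for every
quadratic $\alpha$,
\begin{equation}\label{eq: basic}
Q^2\ll\Psi(Q)\ll Q^3.
\end{equation}
The lower bound follows from Lemma \ref{lem: Dirichlet}, because the
denominators of consecutive convergents have bounded ratio. For the
upper bound, take a $(Q,L)$-triple of primitive vectors. One of $X,Y$ is
nonzero by Lemma \ref{lem: parallel}, and then \eqref{eq: small dets}
and \eqref{eq: Liouville} give $1\ll Q^3/L$.

\subsection{The upper bound in (2)}
Assume that $D-16$ is not a rational square. Let $1\le H\le\log Q$, and
suppose that there is a $(Q,Q^3/H)$-triple, which we take to consist of
primitive vectors. We will show that for large $Q$,
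\begin{equation}\label{eq: goal}
\log Q\ll H^{19}.
\end{equation}
This excludes $H=c(\log Q)^{1/19}$ for a small constant $c>0$, and
therefore gives $\Psi(Q)\ll Q^3(\log Q)^{-1/19}$.

By \eqref{eq: small dets} and \eqref{eq: conjugates},
\begin{equation}\label{eq: sizes}
X,Y,Z\ll HQ^{-2},\qquad \bar X,\bar Y,\bar Z\ll Q^2.
\end{equation}
Suppose that two of the vectors, $\xi_i$ and $\xi_j$, are parallel. By
Lemma \ref{lem: parallel}, $|\xi_i|\ll1$ and $\xi_i$ is not parallel to
the third vector $\xi_k$. Then \eqref{eq: Liouville}, applied to $\xi_i$
and $\xi_k$, gives $1\ll H/Q$, which is false for large $Q$. Hence
$XYZ\ne0$. Now \eqref{eq: Liouville} gives
\begin{equation}\label{eq: large}
|A\bar A|\gg1,\qquad \max(|a|,|b|)\gg Q/H.
\end{equation}

Let $G$ be as in \eqref{eq: G}. It is nonzero because $A\ne0$. By
\eqref{eq: sizes},
\begin{equation}\label{eq: ABC}
A,B,C\ll H^2Q^{-2},\qquad\bar A,\bar B,\bar C\ll HQ^2.
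\end{equation}
The coefficients of $m^7G$ are algebraic integers, so
\[
F=m^{14}\,G\,\bar G
\]
is a nonzero quartic form in $\Z[x,y]$. By \eqref{eq: ABC} its height is
$O(H^3)$. Also $G(a,b)\ll H^2$, so Lemma \ref{lem: identity} gives
\[
|F(a,b)|=m^{14}\,G(a,b)^2\ll H^4.
\]
If Lemma \ref{lem: Runge} applied to $F$, it would give
$Q/H\ll H^{16}$, which is false for large $Q$. Thus $F(a,b)\ne0$, and
$F$ is a constant multiple of a power of a form $F_1\in\Z[x,y]$ which is
irreducible over $\Q$. The degree of $F_1$ is $1$, $2$ or $4$.

By Lemma \ref{lem: discriminant}, $G$ has two distinct roots on the
complex projective line. Both are roots of $F_1$, so $\deg F_1\ne1$.
Suppose $\deg F_1=2$. Then $G=\kappa F_1$ for some $\kappa\in K$. As
$F_1(a,b)$ is a nonzero integer, Lemma \ref{lem: identity} gives
$\Tr\kappa=0$, that is, $\bar G=-G$. Comparing the coefficients of $xy$
we find $\bar A=A$. But then \eqref{eq: large} and \eqref{eq: ABC} give
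$1\ll A^2\ll H^4Q^{-4}$, which is again false for large $Q$.

So $F$ is irreducible. Theorem \ref{thm: BG}, with $n=4$,
$H_1\asymp H^3$ and $H_2\asymp H^4$, together with \eqref{eq: large},
yields
\[
\log Q\ll\log\max(|a|,|b|)\ll H^{18}(\log 2H)^8.
\]
This proves \eqref{eq: goal}, and with \eqref{eq: basic} it proves (2).

\subsection{The lower bound in (1)}
We build the vectors from the powers of a unit. This is related to the
factorization $F_{2n}=F_nL_n$ of Fibonacci numbers. Factorizations of
that kind were used by Blomer, Bourgain, Radziwi\l\l\ and Rudnick
\cite{BBRR} to approximate quadratic irrationals by fractions with
evenly factorable terms.

Assume that $D-16=k^2$ with $k\in\Q$, and set $z=(k-\omega)/4$. Then
\begin{equation}\label{eq: z}
z-\bar z=-\omega/2,\qquad z\bar z=-1.
\end{equation}
Let $u=(z,1)$, let $\lambda>1$ be a unit of $K$ of norm $1$, and put
$c_1=1$, $c_2=c_3=\omega$. For $n\ge1$ define
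\[
\xi_i=g_i\Tr\big(c_i\lambda^ng_i^{-1}u\big).
\]
The traces are rational vectors with a common denominator independent of
$n$. Hence a fixed positive integer multiple of $\xi_i$ lies in
$\Lambda_i^*$. Expanding the trace, we get
$\xi_i=c_i(\lambda^nu+\lambda^{-n}u_i)$, where
\[
u_1=(\bar z,1),\qquad u_2=-(\bar z-\omega,\,1),\qquad
u_3=-(\bar z,\,1-\omega\bar z).
\]
By \eqref{eq: z}, the three numbers
\[
u\wedge u_1=z-\bar z,\quad u\wedge u_2=-(z-\bar z)-\omega,\quad
u\wedge u_3=-(z-\bar z)+\omega z\bar z
\]
all equal $-\omega/2$. Consequently
\[
\xi_1\wedge\xi_i
=c_i\big(u\wedge u_i-u\wedge u_1+\lambda^{-2n}u_1\wedge u_i\big)
\ll\lambda^{-2n}.
\]
For large $n$ we have $|\xi_i|\asymp\lambda^n$. Taking $e$ perpendicular
to $\xi_1$, we find
$|\xi_i\cdot e|=|\xi_1\wedge\xi_i|/|\xi_1|\ll\lambda^{-3n}$. Thus
$\Psi(c\lambda^n)\gg\lambda^{3n}$ for some constant $c$ and all large
$n$. Since $\Psi$ is nondecreasing, $\Psi(Q)\gg Q^3$ for all large $Q$.
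With \eqref{eq: basic} this proves (1). \qed

\medskip

The second equation in \eqref{eq: z} was needed only for $\xi_3$. For an
arbitrary quadratic $\alpha$ we may take $z=-\omega/4$ and construct
$\xi_1,\xi_2$ in the same way. The first half of the proof of Lemma
\ref{lem: duality} then gives the segments of Remark
\ref{rem: first}(2), with slopes tending to $-z$.

\section{Counting fractions}

\begin{lem}\label{lem: count}
Let $\rho$ be a rational number with reduced denominator $v\ge1$, let
$I$ be a bounded interval, and let $M,S\ge1$ and $\sigma,\kappa>0$. The
number of $(p,q,r,s)\in\Z^4$ with
\[
M\le q<2M,\quad S\le s<2S,\quad\frac pq\in I,\quad
\Big|\frac pq-\frac rs-\rho\Big|\le\sigma
\]
is
\[
\ll(MS)^{1+\kappa}\Big(\frac1v+MS\sigma+v\sigma\Big),
\]
where the constant depends only on $\kappa$ and the length of $I$.
\end{lem}

\begin{proof}
Put $g=\gcd(q,s)$, $d=qs/g$ and $n=(ps-rq)/g$, so that $p/q-r/s=n/d$. We
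count the solutions with $N\le d<2N$, where $N\le4MS$ is a power of two.

The integer $j=v(n-d\rho)$ satisfies $|j|\le2Nv\sigma$. It determines
$d$ modulo $v$, and the pair $(j,d)$ determines $n$. The value $j=0$
allows at most $2N/v$ values of $d$. There are at most $4Nv\sigma$ other
values of $j$, and each allows at most $N/v+1$ values of $d$. The number
of pairs $(d,n)$ is therefore
\[
\ll N\Big(\frac1v+N\sigma+v\sigma\Big).
\]
Given $d$, there are $O((MS)^{\kappa/2})$ choices of $(q,s)$, because
both numbers divide $d$. Given also $n$, the congruence
$p(s/g)\equiv n\pmod{q/g}$ and the condition $p/q\in I$ leave
$O(g)=O(MS/N)$ values of $p$, and each determines $r$. We multiply these
bounds and sum over $N$.
\end{proof}

\section{Proof of Theorem \ref{thm: generic}}

Let $s_k$ be the denominators of the convergents of $\alpha$. By Lemmas
\ref{lem: duality} and \ref{lem: Dirichlet},
$V_\alpha(1/(32s_k))\ge s_k^2/8$, which proves the first assertion. For
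almost every $\alpha$ we have $\log s_{k+1}/\log s_k\to1$. Since
$V_\alpha$ is monotone, this gives $V_\alpha(\vre)\ge\vre^{-2+o(1)}$.

For the upper bound, fix $J\ge1$ and $0<\delta<1$. Implicit constants
now depend only on $J$ and $\delta$. Let
\[
E_Q=\{\alpha\in[-J,J]\smallsetminus\Q:\ \Psi_\alpha(Q)>Q^{2+\delta}\}.
\]
We will show that for large $Q$ the set $E_Q$ has outer measure
$O(Q^{-\delta/3})$. By the Borel--Cantelli lemma along the powers of
two, and the monotonicity of $\Psi_\alpha$, it follows that
$\Psi_\alpha(Q)\le(2Q)^{2+\delta}$ for almost every $\alpha\in[-J,J]$
and all large $Q$. As $J$ and $\delta$ are arbitrary, Lemma
\ref{lem: duality} then gives the theorem.

Put $\eta=2Q^{-1-\delta}<1$, and let $\alpha\in E_Q$. Take a
$(Q,Q^{2+\delta})$-triple of primitive vectors, with signs chosen so
that $q,s\ge0$. Then $a,b$ are coprime, $|a|,|b|,q,s\le Q$, and
$|X|,|Y|\le\eta$ by \eqref{eq: small dets}.

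If $b=0$, then $|Y|=|r-\alpha s|$, so $s\ne0$ and $\|s\alpha\|\le\eta$.
If $a=0$, then in the same way $q\ne0$ and $\|q\alpha\|\le\eta$. The
values of $\alpha$ arising in these two cases lie in a set of measure
$O(Q\eta)=O(Q^{-\delta})$.

Suppose that $ab\ne0$. Then $q,s\ge1$, since otherwise $X$ or $Y$ would
be a nonzero integer. Fix powers of two $N_a,N_b,N_q,N_s\in[1,Q]$, and
consider the triples with
\[
N_a\le|a|<2N_a,\quad N_b\le|b|<2N_b,\quad
N_q\le q<2N_q,\quad N_s\le s<2N_s.
\]
Dividing $X$ by $bq$ and $Y$ by $as$, we obtain
\begin{equation}\label{eq: two approximations}
\Big|\alpha-\frac pq+\frac ab\Big|\le\sigma_1:=\frac\eta{N_bN_q},
\qquad
\Big|\alpha-\frac rs+\frac ba\Big|\le\sigma_2:=\frac\eta{N_aN_s}.
\end{equation}
Hence $p/q$ is within $J+1$ of $a/b$, and
\[
\Big|\frac pq-\frac rs-\frac{a^2-b^2}{ab}\Big|
\le\sigma:=\sigma_1+\sigma_2.
\]
The last fraction has reduced denominator $|ab|\asymp N_aN_b$. We apply
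Lemma \ref{lem: count} with $\kappa=\delta/4$ to each of the $O(N_aN_b)$
pairs $(a,b)$. The number of possible $(a,b,p,q,r,s)$ is then
\[
\ll Q^{\delta/2}\Big(N_qN_s+N_aN_bN_qN_s\,(N_qN_s+N_aN_b)\,\sigma\Big).
\]
By \eqref{eq: two approximations}, each of them confines $\alpha$ to an
interval of length $2\min(\sigma_1,\sigma_2)$. Moreover
\[
N_qN_s\sigma_1\le Q\eta,\qquad
\sigma\min(\sigma_1,\sigma_2)\le2\sigma_1\sigma_2
=\frac{2\eta^2}{N_aN_bN_qN_s}.
\]
The total length of these intervals is therefore
\[
\ll Q^{\delta/2}(Q\eta+Q^2\eta^2)\ll Q^{-\delta/2}.
\]
Summing over the $O((\log Q)^4)$ choices of $N_a,N_b,N_q,N_s$ gives the
required bound for $E_Q$. \qed

\end{document}
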